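\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title[Acousto-Optic Inversion Formulas]{A Short Proof of the Acousto-Optic
Inversion Formulas for Radiative Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formulas of Chung and Schotland that recover the
attenuation coefficient and the scattering kernel of the radiative transport
equation from acousto-optic internal data. The proof consists of a contraction
estimate, a two-term identity for the internal functional, and one integration
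by parts along a ray. It applies to bounded measurable attenuation and
continuous scattering in any smooth bounded domain, includes backscattering,
and gives explicit error bounds. We also prove the accompanying Lipschitz
stability estimates, in a corrected form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Optical tomography seeks the absorption and scattering of a medium from light
measured at its boundary. In acousto-optic tomography the medium is perturbed
by ultrasound during the measurement. Varying the acoustic wave yields a
function known at every interior point, from which the optical coefficients
are then to be extracted. Bal and Schotland~\cite{BS} developed this method
for diffuse light. For the radiative transport equation (RTE), Chung and
Schotland~\cite{CS} found algebraic formulas for both the attenuation $\sigma$
and the scattering kernel $k$.

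The argument of~\cite{CS} starts from the collision expansion of Choulli and
Stefanov~\cite{ChSt}. It uses a collimated beam for $\sigma$, and beams
modulated by a fine checkerboard for $k$. In each case the internal functional
is expanded into eight terms, and limits are taken with the Lebesgue
differentiation theorem and, for $k$, the Riemann--Lebesgue lemma. Chung, Lai
and Li~\cite[Theorem 2.4]{CLL} proved the formula for $\sigma$ with a rate,
for H\"older attenuation and isotropic scattering. Chung, Hoskins and
Schotland~\cite[Lemma 5.1]{CHS} used a beam modulated by a single plane wave
to make multiple scattering small, in the study of a different functional.
Sources of this kind are known in optics as structured
illumination~\cite{LMS}.

We keep the idea of~\cite{CS} that collimation and oscillation suppress
scattered light, and we take the plane-wave beams from~\cite{CHS}. The proof is
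shortened in three ways. First, one two-term identity replaces both
expansions of the functional. Second, we use finitely many beams, with wave
vectors in general position, so that each beam oscillates rapidly along the
direction of every other. This includes the backward direction, along which
the checkerboard is constant. Third, we make the angular width of a beam much
smaller than its wavelength, whereas in~\cite{CS,CHS} the two are equal. The
phase then comes out of every angular integral, and what remains is one
integration by parts. No result of these papers is used in our proofs.

\subsection{Main Results}

Let $X\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary and
outer normal $\nu$. Write $S=S^{n-1}$ and
$\Gamma_\pm=\{(x,\theta)\in\partial X\times S:\pm\theta\cdot\nu(x)>0\}$. The
RTE is
\begin{equation}\label{RTE}
\theta\cdot\nabla u=Au,\qquad
Au=-\sigma(x)u+\int_S k(x,\theta,\theta')u(x,\theta')\,d\theta'.
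\end{equation}
The coefficients are nonnegative and bounded, $\sigma$ is measurable, and $k$
is continuous and reciprocal: $k(x,\theta,\theta')=k(x,-\theta',-\theta)$. Put
\[
\tau_\pm(x,\theta)=\inf\{t>0:x\pm t\theta\notin X\},\quad
\tau=\sup\tau_-,\quad
\rho=\sup_{x,\theta}\int_S k(x,\theta,\theta')\,d\theta'.
\]
As in~\cite{CS}, we assume that $\inf\sigma>\rho$ or that $\tau\rho<1$. In
other words,
\begin{equation}\label{kappa}
\kappa:=\rho\min(\tau,1/\inf\sigma)<1.
\end{equation}
Constants denoted by $C$ or implied by $O(\cdot)$ depend only on $X$,
$\kappa$, and upper bounds for $\sigma$ and $k$.

Let $u$ solve \eqref{RTE} with $u=f$ on $\Gamma_-$. The albedo operator is
$\A f=u|_{\Gamma_+}$. Let $v$ solve $-\theta\cdot\nabla v=A^*v$ with $v=g$ on
$\Gamma_+$, where $A^*$ is the transpose of $A$ in the angular
variable.\footnote{As in Sections 3 and 4 of~\cite{CS}, $g$ is prescribed on
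$\Gamma_+$ without reflection. That paper writes $A$ in place of $A^*$ in the
equation for $v$. Our proofs apply to that convention too: $v(x,-\theta)$ then
solves the RTE with the transposed kernel, which satisfies the same
hypotheses.} The internal functional is
\begin{equation}\label{H}
H(f,g)(x)=\int_S (Au)\,v\,d\theta .
\end{equation}
It arises as follows~\cite[Section 2]{CS}. If ultrasound multiplies $\sigma$
and $k$ by $1+\varepsilon\cos(q\cdot x+\varphi)$ and changes $u$ to
$u_\varepsilon$, then Green's formula gives
\[
\int_{\partial X\times S}u_\varepsilon v\,\theta\cdot\nu
=\varepsilon\int_X\cos(q\cdot x+\varphi)H(f,g)\,dx+O(\varepsilon^2)
\]
for fixed sources. Boundary measurements thus give the Fourier transform of
$H$. We take $H$ and $\A$ as the data.

To state error bounds, we introduce the attenuation factor
\[
a(x,\theta)=\exp\Big(-\int_0^{\tau_-(x,\theta)}\sigma(x-s\theta)\,ds\Big).
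\]
Throughout, $p\in\{1,\infty\}$ and $\|\cdot\|_p$ is the norm of $L^p(X)$. For
a function $c$ of $x$ and some angles, let $[c]_p$ be the supremum of
$\|c\|_p$ over the angles. Define
\begin{equation}\label{mu}
\mu_p(r)=r+\inf\big\{[a-a^\flat]_p+[k-k^\flat]_p
+r\Lip a^\flat+r\Lip k^\flat\big\},
\end{equation}
where $a^\flat$ and $k^\flat$ range over Lipschitz functions of all variables.
By truncation, we may take $0\le a^\flat\le1$ and $0\le k^\flat\le\sup k$.

In the first two theorems $0<r\le h<1$, and $r$ is the angular resolution of
the sources. The sources depend on $r$ and $h$, but not on $\sigma$ or $k$.

\begin{theorem}\label{ThmSigma}
Let $\theta_0\in S$. There is a bounded function $f_h$ of the angle alone such
that $H(f_h,f_h)$ and
\[
D_h(x):=\A\big(h^{(n-1)/2}f_h\big)\big(x+\tau_+(x,\theta_0)\theta_0,\theta_0\big)
\]
are $O(1)$ and, for small $r$,
\begin{equation}\label{FormulaSigma}
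\sigma(x)=\frac{H(f_h,f_h)(x)}{D_h(x)}+e(x),\qquad \|e\|_p\le C\mu_p(r).
\end{equation}
\end{theorem}

\begin{theorem}\label{ThmK}
There is a family $g_h^\theta\in L^\infty(\R^n\times S)$, indexed by
$\theta\in S$, such that for $|\theta_1-\theta_2|>2r$,
\begin{equation}\label{FormulaK}
k(x,\theta_2,\theta_1)
=\frac{|H(g_h^{\theta_1},g_h^{\theta_2})(x)|}{a(x,\theta_1)\,a(x,-\theta_2)}
+e(x),\qquad \|e\|_p\le C\mu_p(r).
\end{equation}
\end{theorem}

The denominator in \eqref{FormulaK} is known once $\sigma$ is. The next result
says that the errors vanish under the standing hypotheses alone.

\begin{theorem}\label{ThmRate}
We have $\mu_1(r)\to0$ as $r\to0$. Moreover, one can choose $r=r(h)$, using
only an upper bound for $\mu_1$ that tends to zero, so that for all $\theta_0$
and all $\theta_1\ne\theta_2$ the errors in \eqref{FormulaSigma} and
\eqref{FormulaK} are $o(h)$ for almost every $x$. If $a$ and $k$ are uniformly
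continuous, the same holds with $\mu_\infty$ in place of $\mu_1$, and the
errors are $o(h)$ uniformly in $x$.
\end{theorem}

Together these results give Theorems 1.3 and 1.4 of~\cite{CS}, including the
error $o(h)$. For $\sigma\in L^\infty(X)$ the formulas there have a meaning
only almost everywhere. If $a$ and $k$ are Lipschitz, then $r=h^2$ will do. In
general $r(h)$ has to reflect the regularity of the coefficients: no single
family of sources gives $o(h)$ for every continuous $k$
(Remark~\ref{RemRate}).

\begin{theorem}\label{ThmStab}
Let two media, indexed by $1$ and $2$, be probed with the same sources, for
any choice of $r(h)\le h$. For all $h$ below a threshold depending on the
media, and with essential suprema as norms,
\begin{align*}
\|\sigma_1-\sigma_2\|_\infty
&\le C\big(\|(H_1-H_2)(f_h,f_h)\|_\infty+\|D_{h,1}-D_{h,2}\|_\infty\big),\\
[k_1-k_2]_\infty
&\le C\Big(\sup_{|\theta_1-\theta_2|>2r}
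\|(H_1-H_2)(g_h^{\theta_1},g_h^{\theta_2})\|_\infty
+\|\sigma_1-\sigma_2\|_\infty\Big).
\end{align*}
\end{theorem}

This differs from~\cite[Theorem 1.6]{CS} by the last term in each line. In the
second line that term vanishes when $\sigma$ is known, as is assumed
in~\cite[Theorem 1.4]{CS}. Neither term can be dropped from our estimates, and
the estimate for $\sigma$ in~\cite{CS} is false as printed
(Remark~\ref{RemStab}).

Section 2 compares $H$ with its ballistic part. Theorems~\ref{ThmSigma} and
\ref{ThmK} are proved in Sections 3 and 4, and Theorems~\ref{ThmRate} and
\ref{ThmStab} in Section 5.

\section{Internal Functional}

We fix a Borel representative of $\sigma$ that obeys its bounds everywhere,
and work with everywhere defined, bounded Borel functions. Except in
Theorem~\ref{ThmStab}, $\|\cdot\|_\infty$ is the supremum. Set
$\av{w}(x)=\int_S|w(x,\theta)|\,d\theta$ and
\begin{align*}
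Jf(x,\theta)&=a(x,\theta)f(x-\tau_-\theta,\theta),\\
J^*g(x,\theta)&=a(x,-\theta)g(x+\tau_+\theta,\theta),\\
T_\theta c(x)&=\int_0^{\tau_-(x,\theta)}
e^{-\int_0^t\sigma(x-s\theta)\,ds}\,c(x-t\theta)\,dt,\\
Kw(\cdot,\theta)&=T_\theta\int_S k(\cdot,\theta,\theta')w(\cdot,\theta')\,d\theta'.
\end{align*}
Integrated along rays, the boundary value problem for $u$ reads $u=Jf+Ku$.

By Minkowski's inequality, $T_\theta$ has norm at most
$\min(\tau,1/\inf\sigma)$ on $L^p(X)$. By reciprocity, the integral of $k$ in
either angle is at most $\rho$. Hence $K$ has norm at most $\kappa<1$ on
$L^p(X\times S)$ for $p=1,\infty$, and $u$ exists and is unique. Its trace on
$\Gamma_+$ is its limit along the ray. Reciprocity also shows that
$v(x,-\theta)$ solves \eqref{RTE} with boundary value $g(x,-\theta)$, so every
estimate for $u$ has a counterpart for $v$.

The following bound is our only estimate on multiple scattering. For
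$p=\infty$ it is the argument of~\cite[Corollary 3.2]{CS}.

\begin{lemma}\label{LemK}
If $u=u_0+Ku$, then $[u-u_0]_p\le C\|\av{u_0}\|_p$.
\end{lemma}

\begin{proof}
Since $k$ is bounded, $[Kw]_p\le C\|\av{w}\|_p$ for every $w$. For $p=1$,
apply this to $u-u_0=Ku$ and use
$\|\av{u}\|_1\le(1-\kappa)^{-1}\|\av{u_0}\|_1$. For $p=\infty$, apply it to
$Ku_0$ and use $u-u_0=(I-K)^{-1}Ku_0$.
\end{proof}

\begin{lemma}\label{LemH}
Suppose that $|f(x,\theta)|\le F(\theta)$ and $|g(x,\theta)|\le G(\theta)$,
where $\int_SF\le M$ and $\int_SG\le M$. Then the scattered parts $w=u-Jf$ and
$z=v-J^*g$ are $O(M)$, and
\[
\Big|H(f,g)-\int_S(AJf)\,J^*g\,d\theta\Big|
\le C\int_S\big(|w|(G+M)+|z|(F+M)\big)\,d\theta .
\]
\end{lemma}

\begin{proof}
The bounds on $w$ and $z$ follow from Lemma~\ref{LemK} with $p=\infty$. We
therefore have $|A^*v|\le C(G+M)$, and clearly $|AJf|\le C(F+M)$. Now use the
identity
\[
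H(f,g)-\int_S(AJf)\,J^*g\,d\theta=\int_S\big(w\,A^*v+z\,AJf\big)\,d\theta .
\qedhere
\]
\end{proof}

For functions of $x$, write $c\approx c'$ if $\|c-c'\|_p\le C\mu_p(r)$, with
$C$ independent of any angular parameters. This relation is preserved by
bounded multipliers and by averaging over angles. Comparison with $a^\flat$
and $k^\flat$ shows that
\begin{equation}\label{angles}
a(\cdot,\theta')\approx a(\cdot,\theta_1),\quad
k(\cdot,\theta,\theta')\approx k(\cdot,\theta_2,\theta_1)
\quad\text{if }|\theta'-\theta_1|,\,|\theta-\theta_2|\le2r.
\end{equation}

\section{Recovering the Absorption Coefficient}

Let $m(x,\theta)=a(x,\theta)a(x,-\theta)$. This is the attenuation along the
whole chord through $x$, and $e^{-\tau\|\sigma\|_\infty}\le m\le1$.

\begin{proof}[Proof of Theorem~\ref{ThmSigma}]
Fix a cap $B$, centered at $\theta_0$ and independent of $h$, of radius at
most $r$ and area $|B|\le r^n$. Let $f=f_h$ vanish outside $B$, equal
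$-h^{(1-n)/2}$ on the concentric cap of half the area, and equal on the rest
of $B$ the negative constant for which $\int_Sf^2=1$. This is possible because
$h^{1-n}\le1/|B|$. Then $f^2\le2/|B|$ and $\int_S|f|\le|B|^{1/2}\le r$.

Apply Lemma~\ref{LemH} with $F=G=|f|$ and $M=r$. The error there is $O(r^2)$,
and so is the term containing $k$ in $\int_S(AJf)J^*f$. Hence
\begin{equation}\label{Hsigma}
H(f,f)(x)=-\sigma(x)\int_Sf(\theta)^2m(x,\theta)\,d\theta+O(r^2).
\end{equation}
At the exit point of the chord, $Jf$ equals $f(\theta_0)m(x,\theta_0)$ and
$u-Jf=O(r)$. Hence
\begin{equation}\label{Dsigma}
D_h(x)=-m(x,\theta_0)+O(r).
\end{equation}
Both quantities are bounded, and $|D_h|$ is bounded below for small $r$.
Dividing, we obtain
\begin{equation}\label{majorant}
\Big|\sigma-\frac{H(f,f)}{D_h}\Big|
\le Cr+\frac{C}{|B|}\int_B|m(\cdot,\theta)-m(\cdot,\theta_0)|\,d\theta .
\end{equation}
The right side is $\approx0$ by \eqref{angles}.
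\end{proof}

\begin{remark}
The sign and the central value of $f_h$ serve only to reproduce the
normalization of~\cite{CS}. One may also replace $D_h$ by
$-\int_Sf(\theta)\,\A f(x+\tau_+(x,\theta)\theta,\theta)\,d\theta$, which
equals $-\int_Sf^2m\,d\theta+O(r^2)$. By \eqref{Hsigma}, the error is then
$O(r^2)$ uniformly in $x$, even for measurable $\sigma$.
\end{remark}

\section{Recovering the Scattering Kernel}

Choose a finite set $\Omega\subset S$ that comes within distance $r$ of every
point of $S$ and contains no pair of opposite points. For each
$\omega\in\Omega$ choose a vector $\xi_\omega$ with
\[
\xi_\omega\cdot\omega=0,\qquad |\xi_\omega|\ge r^{-2},\qquad
|\xi_\omega\cdot\omega'|\ge2/r\quad\text{for }\omega'\in\Omega\setminus\{\omega\}.
\]
To do so, take a nonzero vector of $\omega^\perp$ outside the finitely many
proper subspaces $\omega^\perp\cap\omega'^\perp$, and scale it. Let
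$\phi_\omega$ be the uniform probability density on the cap with center
$\omega$ and radius $r/\max_{\omega'}|\xi_{\omega'}|\le r$. Then
\begin{equation}\label{position}
|\xi_\omega\cdot\theta|\le r\ \text{ on }\supp\phi_\omega,\qquad
|\xi_\omega\cdot\theta|\ge1/r\ \text{ on }\supp\phi_{\omega'}\quad(\omega'\ne\omega).
\end{equation}
In particular, the caps are disjoint. For $\theta\in S$, let $\omega$ be a
nearest point of $\Omega$ and define
\[
g_h^\theta(x,\theta')=e^{i\xi_\omega\cdot x}\phi_\omega(\theta').
\]

\begin{lemma}\label{LemOsc}
Let $g=e^{i\xi\cdot x}\phi(\theta)$, where $\phi$ is a bounded probability
density, $|\xi|\ge r^{-2}$, and $|\xi\cdot\theta|\le r$ on $\supp\phi$. Let
$w=u-Jg$ be the scattered part of the solution with source $g$. Then
$\av{w}\approx0$, and $w(\cdot,\theta)\approx0$ whenever
$|\xi\cdot\theta|\ge1/r$.
\end{lemma}

\begin{proof}
The phase changes by at most $\tau r$ along any ray of the beam, so
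\begin{equation}\label{ballistic}
Jg(x,\theta')=\phi(\theta')\,a(x,\theta')\big(e^{i\xi\cdot x}+O(r)\big).
\end{equation}
Up to $O(r)$, therefore, $KJg(\cdot,\theta)$ is an average over $\theta'$ of
\[
T_\theta\big(e^{i\xi\cdot x}\,k(\cdot,\theta,\theta')\,a(\cdot,\theta')\big).
\]
Replacing $ka$ by $c=k^\flat a^\flat$ changes this by at most
$C([a-a^\flat]_p+[k-k^\flat]_p)$ in $L^p(X)$. Next,
\[
T_\theta(e^{i\xi\cdot x}c)(x)=e^{i\xi\cdot x}\int_0^{\tau_-(x,\theta)}
e^{-it\,\xi\cdot\theta}
\Big\{e^{-\int_0^t\sigma(x-s\theta)\,ds}\,c(x-t\theta)\Big\}\,dt .
\]
The function in braces is bounded, and is Lipschitz in $t$ with constant $CL$,
where $L=1+\Lip a^\flat+\Lip k^\flat$. Integration by parts bounds the
integral by $CL/|\xi\cdot\theta|$. Taking the infimum over $a^\flat,k^\flat$,
we find that $KJg(\cdot,\theta)\approx0$ if $|\xi\cdot\theta|\ge1/r$.

The remaining directions form a band of area $O(1/(r|\xi|))=O(r)$, and there
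$KJg=O(1)$. Thus $\av{KJg}\approx0$. Since $w=KJg+Kw$, Lemma~\ref{LemK} gives
$w(\cdot,\theta)\approx KJg(\cdot,\theta)$ for every $\theta$. Both claims
follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmK}]
Write $g_j=g_h^{\theta_j}=e^{i\xi_j\cdot x}\phi_j$. Since
$|\theta_1-\theta_2|>2r$, these sources belong to different points of
$\Omega$. By \eqref{position} and Lemma~\ref{LemOsc},
$\int_S|w|(\phi_2+1)\,d\theta\approx0$. The same lemma, applied to
$v(x,-\theta)$, gives $\int_S|z|(\phi_1+1)\,d\theta\approx0$. So by
Lemma~\ref{LemH} with $M=1$,
\[
H(g_1,g_2)\approx\int_S(AJg_1)\,J^*g_2\,d\theta .
\]
The term containing $\sigma$ in $A$ contributes nothing, because the caps are
disjoint. In the other term we insert \eqref{ballistic} and its counterpart
for $J^*$, and then use \eqref{angles}:
\begin{equation}\label{Hk}
\begin{split}
H(g_1,g_2)&\approx e^{i(\xi_1+\xi_2)\cdot x}\iint
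k(x,\theta,\theta')\,a(x,\theta')\,a(x,-\theta)\,
\phi_1(\theta')\phi_2(\theta)\,d\theta'd\theta\\
&\approx e^{i(\xi_1+\xi_2)\cdot x}\,
k(x,\theta_2,\theta_1)\,a(x,\theta_1)\,a(x,-\theta_2).
\end{split}
\end{equation}
Take absolute values and divide by
$a(x,\theta_1)a(x,-\theta_2)\ge e^{-2\tau\|\sigma\|_\infty}$.
\end{proof}

\begin{remark}
For $p=1$ the sources can be taken real, as they are in~\cite{CS}. Replace
$e^{it}$ by $(-1)^{\lfloor t\rfloor}$. This function has modulus one and a
bounded primitive, so the integration by parts still applies. The term $O(r)$
in \eqref{ballistic} becomes a bounded function that vanishes unless
$\operatorname{dist}(\xi\cdot x,\mathbb{Z})\le\tau r$. That subset of $X$ has
measure $O(r)$, so the term is still $O(r)$ in $L^1(X)$, which is all the
proof needs.
\end{remark}

\section{Error Rates and Stability}

\begin{proof}[Proof of Theorem~\ref{ThmRate}]
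To see that $\mu_p(r)\to0$, it suffices to approximate $a$ and $k$ in
$[\,\cdot\,]_p$ by Lipschitz functions. For $p=\infty$ this follows from
uniform continuity. For $p=1$, a partition of unity in the angles and the
density of $C_c^\infty(X)$ reduce it to showing that $a$ and $k$ depend
continuously on the angles as elements of $L^1(X)$.

For $k$ this is dominated convergence. For $a$, replacing $\sigma$ by
$\sigma'\ge0$ changes $a(\cdot,\theta)$ by at most $\tau\|\sigma-\sigma'\|_1$
in $L^1(X)$, so we may assume $\sigma\in C_c(X)$. Fix $\theta$. By Sard's
theorem for the projection $\partial X\to\theta^\perp$, for almost every $x$
the line $x+\R\theta$ is nowhere tangent to $\partial X$. For such $x$, the
functions $\tau_-(x,\cdot)$ and $a(x,\cdot)$ are continuous at $\theta$, and
dominated convergence applies again.

Now for $j\ge1$ choose $r_j$ with $\mu_p(r_j)\le4^{-j}$, and put $r(h)=r_j$ for
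$2^{-j-1}<h\le2^{-j}$. Then $r(h)\le h$. On this range of $h$, neither the
sources $g_h^\theta$ nor the right side of \eqref{majorant} depend on $h$. So
for large $j$ each error is dominated by a single function $E_j$ with
$\|E_j\|_p\le C4^{-j}$. If $p=\infty$, the errors are $O(h^2)$ uniformly. If
$p=1$, then $\sum_j2^jE_j$ is integrable, so $2^jE_j\to0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmStab}]
Let $h\to0$. By \eqref{Hsigma}, \eqref{Dsigma} and \eqref{Hk}, in each medium
\begin{gather*}
H(f_h,f_h)\to-\sigma\,m(\cdot,\theta_0),\qquad D_h\to-m(\cdot,\theta_0),\\
|H(g_h^{\theta_1},g_h^{\theta_2})|\to
k(\cdot,\theta_2,\theta_1)\,a(\cdot,\theta_1)\,a(\cdot,-\theta_2)
\qquad(\theta_1\neq\theta_2)
\end{gather*}
in $L^1(X)$. The $L^\infty$ norm is lower semicontinuous under $L^1$
convergence. The factors $m$ and $a$ are bounded below, and
$\|(a_1-a_2)(\cdot,\theta)\|_\infty\le\tau\|\sigma_1-\sigma_2\|_\infty$. It
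follows that in each of the two estimates the left side is at most $C$ times
the lower limit of the bracket on the right. For $k$ we use here that the
pairs $\theta_1\ne\theta_2$ are dense and $k$ is continuous. After doubling
$C$, the estimates hold for all small $h$.
\end{proof}

The last two remarks justify the form of our statements. They are not needed
for the proofs.

\begin{remark}\label{RemStab}
Let $X$ be the ball of radius $2$ about the origin, write $x=(x',x_n)$, and let
$\theta_0$ point along the $x_n$ axis. Take continuous functions
$\chi,P_1\ge0$, supported in $|x_n|\le1$ and $|x'|\le1$ respectively, with
$\int\chi=1$ and $\max P_1>1$. Define the continuous function $P_2$, with
values in $[0,1]$, by $P_2e^{-P_2}=P_1e^{-P_1}$, and put
$\sigma_j=P_j(x')\chi(x_n)$. Then $\sigma_1\ne\sigma_2$, the factors $a_j$ are
uniformly continuous, and
$\sigma_1m_1(\cdot,\theta_0)=\sigma_2m_2(\cdot,\theta_0)$.

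If $k_1=k_2=0$, then $H_j(f,f)=-\sigma_j\int_Sf^2m_j\,d\theta$ for every
$f=f(\theta)$. So $(H_1-H_2)(f_h,f_h)\to0$ uniformly, both for our sources and
for those of~\cite{CS}. The estimate for $\sigma$ therefore fails without the
albedo term. Next let $k_1$ be a small positive constant and put
\[
k_2(x,\theta,\theta')=k_1\,
\frac{a_1(x,\theta')\,a_1(x,-\theta)}{a_2(x,\theta')\,a_2(x,-\theta)}.
\]
This kernel is admissible and differs from $k_1$. By \eqref{Hk} with
$p=\infty$, the supremum in the estimate for $k$ tends to zero. So the term
$\|\sigma_1-\sigma_2\|_\infty$ is needed as well.
\end{remark}

\begin{remark}\label{RemRate}
No family of bounded sources chosen independently of $k$ makes the error in
\eqref{FormulaK} almost everywhere $o(h)$ for all $k$. To see this, fix such a
family and fix $\theta_1\ne\theta_2$. Let $\sigma=0$, and let $\mathcal K$ be
the complete metric space of continuous reciprocal kernels
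$k(\theta,\theta')$ with $0\le k\le c$, where $c>0$ and $c\tau|S|<1$. Let
$e_j(k)$ be the error at $h=1/j$, and set
$I_j(k)=\int_X\min(1,j|e_j(k)|)\,dx$. For fixed sources, the Neumann series
shows that $H$ depends continuously on $k\in\mathcal K$, even in the norm
$\sup_\theta\int_S|k|\,d\theta'$. In particular $I_j$ is continuous.

Suppose that the error is $o(h)$ almost everywhere for every $k\in\mathcal K$.
Then $I_j(k)\to0$, and Baire's theorem gives $N$ and a nonempty open set
$U\subset\mathcal K$ on which $I_j\le|X|/3$ for all $j\ge N$. Choose $k\in U$
and $\eta>0$ such that $k+\eta\beta\in U$ for every continuous reciprocal
$\beta$ with $0\le\beta\le1$. Fix $j\ge\max(N,1/\eta)$. Keep
$\beta(\theta_2,\theta_1)=1$, and shrink the support of $\beta$ to the points
$(\theta_2,\theta_1)$ and $(-\theta_1,-\theta_2)$. Then
$e_j(k+\eta\beta)\to e_j(k)+\eta$ uniformly, so $I_j(k)+I_j(k+\eta\beta)$ has
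a limit of at least $|X|$. This contradicts the bound $2|X|/3$.
\end{remark}

\end{document}
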